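\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cc}{\mathbf{c}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the existence of magic squares of powers with roots in a dense set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq 21$ and $n\geq 13.75d+2$. We prove that there is an $n\times n$ magic square of $d^{\textnormal{th}}$ powers whose roots all lie in any given set of positive upper density. The previous bound for such sets was $n>2d(d+1)$. If $n\geq Cd$ for a suitable absolute constant $C$, then the roots can be found in any subset of $[1,X]$ of density at least $(\log X)^{-c}$.

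The second result rests on a general theorem: a set of integers whose exponential sum has a nearly optimal $S^{\textnormal{th}}$ moment contains magic squares of every order $n\gg S$. Its proof needs no major arcs and no Weyl estimate, and the range of $n$ is optimal up to a constant.
\end{abstract}

\maketitle

\section{Introduction}

An $n\times n$ array of distinct positive integers is a \emph{magic square} if its $n$ rows, its $n$ columns and its two main diagonals have a common sum. Euler found a $4\times4$ magic square of squares in 1770. Rome and Yamagishi \cite{RY} proved that for each $d\geq2$ there are magic squares of $d^{\textnormal{th}}$ powers of every order $n\geq n_0(d)$, with $n_0(d)=(4+o(1))d\log d$.

Let us say that $A\subseteq\NN$ \emph{supports} an $n\times n$ magic square of $d^{\textnormal{th}}$ powers if there is a magic square $(x_{i,j}^d)$ with every $x_{i,j}\in A$. The magic conditions are $2n$ independent equations of degree $d$ in $n^2$ variables, and they hold whenever all the variables are equal. The number of variables exceeds the total degree exactly when $n>2d$. This suggests the following.

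\begin{conjecture}\label{conj}
Let $d\geq2$ and $n>2d$. Then every set of positive upper density supports an $n\times n$ magic square of $d^{\textnormal{th}}$ powers.
\end{conjecture}

We prove this with a larger constant in place of $2$.

\begin{theorem}\label{main1}
Let $d\geq21$ and $n\geq13.75d+2$. Then every set $A\subseteq\NN$ of positive upper density supports an $n\times n$ magic square of $d^{\textnormal{th}}$ powers.
\end{theorem}

In particular, for every finite colouring of $\NN$ the roots can be given the same colour. With a larger constant we can treat sparser sets.

\begin{theorem}\label{main2}
There is an absolute constant $C$ with the following property. Let $d\geq2$ and $n\geq Cd$. Then there is $c>0$ such that, for all sufficiently large $X$, every $A\subseteq[1,X]\cap\NN$ with $\#A\geq X(\log X)^{-c}$ supports an $n\times n$ magic square of $d^{\textnormal{th}}$ powers.
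\end{theorem}

Theorem \ref{main2} comes from a statement about arbitrary sets of integers. For a finite set $B\subseteq\ZZ$ and an even integer $S\geq2$, let $E_S(B)$ be the number of solutions in $B$ of
\[
b_1+\cdots+b_{S/2}=b_{S/2+1}+\cdots+b_S .
\]

\begin{theorem}\label{main3}
Let $S\geq2$ be even and $n\geq528(S+1)$. There is a constant $C(n)$ such that the following holds. If $B\subseteq\{1,\ldots,N\}$ and $K\geq2$ satisfy
\[
E_S(B)\leq K\frac{(\#B)^S}{N}\qquad\text{and}\qquad\#B\geq K^{C(n)},
\]
then there is an $n\times n$ magic square with entries in $B$.
\end{theorem}

Since $K$ may be a small power of $\#B$, the hypothesis survives passing to a polynomially sparse subset. Remark \ref{sharp} shows that the theorem is false for $6\leq n<S$.

We do not prove Conjecture \ref{conj}, even for $A=\NN$. The proof of Theorem \ref{main1} needs $n$ to exceed twice the order of a sharp moment estimate for $d^{\textnormal{th}}$ powers. That order is at least $2d$, so an argument of this kind cannot go below $4d$.

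\subsection{Progress on magic squares of powers}
Derksen, Eggermont and van den Essen \cite{DEV} constructed magic squares of $d^{\textnormal{th}}$ powers of orders at least exponential in $d$. The bound of \cite{RY} was obtained by the circle method, and Flores \cite{Fl} improved it to
\begin{equation}\label{flores}
n>2\lceil d(\log d+4.20032)\rceil\qquad(d\geq5).
\end{equation}
Theorem \ref{main1} improves on \eqref{flores} for every $d\geq21$.

Flores also proved that for $n>2d(d+1)$ there is a magic square which stays magic when its entries are raised to any power up to the $d^{\textnormal{th}}$. This property is invariant under affine maps. Szemer\'edi's theorem therefore gives the conclusion of Theorem \ref{main1} for all $d\geq2$ and $n>2d(d+1)$. We know of no earlier bound for dense sets that is better than quadratic.

Recently Chow and Dietmann \cite{CD} proved that $G(d)\ll d$ in Waring's problem. Davidson \cite{Da} refined their method to obtain $G(d)<6.873d$.

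\begin{remark}
The numerical constant in Theorem \ref{main1} comes from Davidson's mean value estimate, which we quote as Theorem \ref{dav}. For $A=\NN$ one could also obtain a linear bound by combining that estimate with the argument of \cite{Fl}. What we add is the passage to arbitrary dense sets, together with Theorems \ref{main2} and \ref{main3}.
\end{remark}

\subsection{Application of the mean value estimate}
The known linear mean value estimates concern only roots with prime factors in prescribed ranges. A dense set may avoid these integers altogether at any given scale. However, the magic conditions are homogeneous, and we show that every dense set is dense inside a dilate of the special set at some scale.

For Theorem \ref{main1} we then use the transference principle of Green \cite{Gr}, in the $L^2$ form of Helfgott and de Roton \cite{HR}. Transference was developed for powers by Browning and Prendiville \cite{BP} and by Chow, Lindqvist and Prendiville \cite{CLP}, and for diagonal systems by Chapman \cite{Ch}.

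That argument depends on a removal lemma and gives very weak bounds, so Theorem \ref{main3} needs a different approach. We begin with arrays having many repeated entries, for which the magic conditions hold automatically, and separate the repeated entries in stages. At each stage the solutions are counted by a non-negative matrix which has large trace and is close to a matrix of small rank. Such a matrix has large mass off its diagonal, by a standard trace inequality (compare \cite{Al}). Each stage loses only a power of $K$.

\subsection*{Notation}
We write $e(z)=e^{2\pi iz}$ and $e_q(z)=e(z/q)$. The letters $p$ and $\ell$ denote primes. An integer is $w$-smooth if it has no prime factor greater than $w$. A \emph{line} is a row, a column or one of the two diagonals.

\section{Magic squares of powers}

\begin{definition}
A \emph{marking} consists of a non-empty finite set $\mathcal V\subseteq(0,1)$ and a number $\omega$ such that the intervals $(v,(1+\omega)v]$, for $v\in\mathcal V$, are pairwise disjoint and
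\[
0<4\omega<\xi<\min\mathcal V,\qquad\text{where }\xi=1-\sum_{v\in\mathcal V}v.
\]
Let $\mathcal D(P)$ be the set of products $\prod_{v\in\mathcal V}\ell_v$ with $P^v<\ell_v\leq P^{(1+\omega)v}$. Let $\mathcal M(P)$ be the set of positive integers with a divisor in $\mathcal D(P)$. We put
\[
\mathcal A(P)=\mathcal M(P)\cap[1,P]\qquad\text{and}\qquad\mathcal A^*(P)=\mathcal M(P)\cap(P/2,P].
\]
\end{definition}

Every $m\in\mathcal D(P)$ satisfies $P^{1-\xi}<m\leq P^{1-\xi/2}$. Since $\xi<\min\mathcal V$, each element of $\mathcal A(P)$ has exactly one divisor in $\mathcal D(P)$. By Mertens' theorem, $\sum_{m\in\mathcal D(P)}1/m\ll1$.

The following is the sharp moment estimate in \cite[Section 6]{Da}. The marking is defined in Section 2 of that paper, following \cite{CD}, and $S$ is chosen in Section 5.

\begin{theorem}[Davidson]\label{dav}
Let $d\geq21$. There are a marking and an even integer $S$ with $4d+4\leq S<6.873d-1$ such that
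\begin{equation}\label{moment}
E_S(\{x^d:x\in\mathcal A(P)\})\ll P^{S-d}.
\end{equation}
\end{theorem}

We prove the next proposition in Section \ref{sec:dil}.

\begin{proposition}\label{dilate}
Fix a marking.
\begin{enumerate}
\item[(i)] If $A$ has positive upper density, then there is $\delta>0$ such that, for arbitrarily large $P$, some $\lambda\in\NN$ satisfies $\#\{x\in\mathcal A^*(P):\lambda x\in A\}\geq\delta P$.
\item[(ii)] There is $c>0$ with the following property. If $X$ is large, $A\subseteq[1,X]\cap\NN$ and $\#A\geq X(\log X)^{-c}$, then there are $P\geq\exp((\log X)^{1/4})$ and $\lambda\in\NN$ with
\[
\#\{x\in\mathcal A^*(P):\lambda x\in A\}\geq P(\log P)^{-8}.
\]
\end{enumerate}
\end{proposition}

The following is proved in Section \ref{sec:trans}.

\begin{proposition}\label{relative}
Suppose that \eqref{moment} holds for some marking and some even $S\geq4d+4$. Let $n\geq2S+4$ and $\delta>0$. If $P$ is sufficiently large, then every subset of $\mathcal A^*(P)$ with at least $\delta P$ elements supports an $n\times n$ magic square of $d^{\textnormal{th}}$ powers.
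\end{proposition}

Theorem \ref{main3} is proved in Section \ref{sec:gen}. We now deduce the other two theorems.

\begin{proof}[Proof of Theorem \ref{main1}]
Take the marking and $S$ from Theorem \ref{dav}, so that $2S+4<13.746d+2\leq n$. By Propositions \ref{dilate}(i) and \ref{relative}, there is $\lambda$ such that $\{x:\lambda x\in A\}$ supports a magic square. Multiply its entries by $\lambda^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $d\geq21$ and $n\geq3629d$. Take the marking and $S$ from Theorem \ref{dav}, so that $n\geq528(S+1)$. Take $P$ and $\lambda$ from Proposition \ref{dilate}(ii), and let
\[
B=\{x^d:x\in\mathcal A^*(P),\ \lambda x\in A\}.
\]
By \eqref{moment}, Theorem \ref{main3} applies for large $X$, with $N=\lfloor P^d\rfloor$ and $K\ll(\log P)^{8S}$. We again multiply the entries by $\lambda^d$.

For $d\leq20$, take $c=1$, $S=2^d$ and $B=\{x^d:x\in A\}$. Hua's lemma \cite[Lemma 2.5]{Va} states that $E_S(B)\ll_\varepsilon X^{S-d+\varepsilon}$. Hence Theorem \ref{main3} applies with $K=X^{2\varepsilon}$, for small $\varepsilon$, whenever $n\geq528(2^d+1)$.
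\end{proof}

\section{Dilates of the marked set: Proof of Proposition \ref{dilate}}\label{sec:dil}

Put $v'=(1+\omega/2)v$ for $v\in\mathcal V$, and $v_0=1-\sum_v v'$, so that $0<v_0<\xi$. Fix $\kappa>0$, small in terms of the marking. The \emph{windows at scale $Q$} are the intervals $(Q^t,Q^{t+\kappa}]$, where $t$ runs over $v_0$ and the numbers $v'$. They are pairwise disjoint and lie in $(Q^{v_0},Q]$.

\begin{lemma}\label{window}
Let $Q$ be large. Let $x$ be the product of a positive integer $s\leq Q^\kappa$ and one prime from each window at scale $Q$. Let $P$ be the power of $2$ with $P/2<x\leq P$. Then $Q<P\leq Q^2$ and $x\in\mathcal A^*(P)$.
\end{lemma}

\begin{proof}
We have $Q<P\leq Q^{1+(\#\mathcal V+3)\kappa}\leq Q^{1+\omega/2}$. Hence $P^v\leq Q^{v'}$ and $Q^{v'+\kappa}\leq P^{(1+\omega)v}$ for all $v\in\mathcal V$.
\end{proof}

Given a large number $Q_1$, define $Q_{j+1}=Q_j^{1/v_0}$. Windows at different scales $Q_j$ are then disjoint. Call an integer \emph{$j$-good} if it has a prime factor in each window at scale $Q_j$.

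We use the Kubilius model \cite[Chapter 3]{El}. Choose $a\leq X$ uniformly at random, and consider the set of primes $\ell\leq y$ dividing $a$. Compare it with the random set containing each $\ell\leq y$ independently with probability $1/\ell$. The total variation distance between the two is $O(e^{-c_0\log X/\log y}+X^{-c_0})$, for an absolute $c_0>0$.

In the independent model, the events corresponding to different $j$ are independent. By Mertens' theorem each has probability at least some $c_1\in(0,1)$ depending only on the marking. Suppose that $Q_J\leq\exp(\sqrt{\log X})$. Then the number of $a\leq X$ which are not $j$-good for any $j\leq J$ is at most
\begin{equation}\label{bad}
(1-c_1)^JX+O\big(Xe^{-c_0\sqrt{\log X}}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{dilate}]
We begin with (ii). Take $Q_1=\exp((\log X)^{1/4})$, and take $J$ maximal with $Q_J\leq\exp(\sqrt{\log X})$. Then $J\gg\log\log X$. So for a small $c\in(0,1)$, the quantity \eqref{bad} is at most $\#A/2$.

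By Lemma \ref{window} with $s=1$, at least half of the elements of $A$ have the form $\lambda x$ with $x\in\mathcal A^*(P)$. Here $P\geq Q_1$ is a power of $2$ and $\lambda\leq2X/P$. The sum of $P$ over all such pairs $(P,\lambda)$ is $O(X\log X)$. Hence some pair accounts for $\gg P(\log X)^{-1-c}$ elements of $A$. Since $\log X\leq(\log P)^4$, this proves (ii).

For (i), let $X\to\infty$ through values with $\#(A\cap[1,X])\geq\delta_0X$, where $\delta_0>0$ is fixed. Fix $J$ with $(1-c_1)^J<\delta_0/4$, and let $Q_1$ be arbitrarily large but fixed. For $0<\kappa'<\kappa$, let $s_j(a)$ be the largest $Q_j^{\kappa'}$-smooth divisor of $a$. Then
\[
\sum_{a\leq X}\log s_j(a)\leq X\sum_{\ell\leq Q_j^{\kappa'}}\frac{\log\ell}{\ell-1}\ll\kappa'X\log Q_j .
\]
We can therefore choose $\kappa'$, independently of $Q_1$, so that at most $\delta_0X/4$ integers $a\leq X$ have $s_j(a)>Q_j^\kappa$ for some $j\leq J$.

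By \eqref{bad}, there is $j\leq J$ for which at least $\delta_0X/(3J)$ elements $a\in A\cap[1,X]$ are $j$-good and have $s_j(a)\leq Q_j^\kappa$. Apply Lemma \ref{window} with $s=s_j(a)$. Each such $a$ equals $\lambda x$ with $x\in\mathcal A^*(P)$. Here $P\in(Q_j,Q_j^2]$ is a power of $2$, and $\lambda\leq2X/P$ has no prime factor up to $Q_j^{\kappa'}$.

There are $O(\log Q_j)$ choices for $P$. For each of them there are $O(X/(P\kappa'\log Q_j))$ choices for $\lambda$, once $X$ is large. So the sum of $P$ over all pairs $(P,\lambda)$ is $O(X/\kappa')$. Some pair therefore accounts for $\gg\delta_0\kappa'P/J$ elements of $A$.
\end{proof}

\section{Linear equations}\label{sec:lin}

Let $\FF$ be a field. Consider $\FF^{2n+1}$, with coordinates indexed by the $n$ rows, the first $n-1$ columns and the two diagonals. Let $V$ be its quotient by the span of $(1,\ldots,1)$, so that $\dim V=2n$. For a cell $\sigma$, let $\cc_\sigma\in V$ be the image of the indicator vector of the lines through $\sigma$. An array $(z_\sigma)$ has all its line sums equal if and only if
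\begin{equation}\label{system}
\sum_\sigma z_\sigma\cc_\sigma=0,
\end{equation}
because the sum of the last column is determined by the rows and the other columns.

Let $\rho_i,\gamma_j\in V$ be the images of the basis vectors for row $i$ and column $j$, with $\gamma_n=0$. Call a cell \emph{ordinary} if it lies on neither diagonal. An ordinary cell $(i,j)$ has vector $\rho_i+\gamma_j$. We regard cells as edges of the complete bipartite graph $K_{n,n}$ on the rows and the columns.

We use two facts about multigraphs.
\begin{enumerate}
\item[(T1)] A $2T$-edge-connected multigraph has $T$ edge-disjoint spanning trees \cite{NW,Tu}.
\item[(T2)] Attach a vector to each vertex of a connected bipartite multigraph, and give each edge the sum of the vectors at its ends. Then the edges of any spanning tree span all the edge vectors. This follows by taking alternating sums along paths in the tree.
\end{enumerate}

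\begin{lemma}\label{span}
Take a set of ordinary cells forming a connected spanning subgraph of $K_{n,n}$, and one cell lying on exactly one diagonal. Then the vectors of these cells span $V$.
\end{lemma}

\begin{proof}
By (T2) the span contains every $\rho_i+\gamma_j$. As $\gamma_n=0$, it contains every $\rho_i$ and every $\gamma_j$. The extra cell supplies the basis vector of one diagonal. The basis vector of the other is minus the sum of the rest.
\end{proof}

The next lemma is of the same nature as the rank estimates in \cite{RY} and \cite{Fl}.

\begin{lemma}\label{bases}
For $n\geq6$ there are $\lfloor n/2\rfloor-1$ pairwise disjoint sets of cells, each of whose vectors span $V$.
\end{lemma}

\begin{proof}
The graph of ordinary cells has minimum degree at least $n-2$. A set of $t$ vertices contains at most $t^2/4$ edges. So for $2\leq t\leq n$, the number of edges leaving it is at least $t(n-2-t/2)\geq n-2$. The graph is therefore $(n-2)$-edge-connected. Apply (T1), add to each tree a different non-central cell of the main diagonal, and use Lemma \ref{span}.
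\end{proof}

\begin{lemma}\label{holder}
Let $U$ be an $r$-dimensional vector space over $\FF_p$. Let $(v_i)$ be a finite family in $U$ containing $T$ disjoint spanning subfamilies. Suppose that $F_i:\FF_p\to[0,1]$ satisfy $\sum_tF_i(t)^T\leq L$. Then
\[
\sum_{\theta\in U^*}\prod_iF_i(\theta(v_i))\leq L^r .
\]
\end{lemma}

\begin{proof}
Choose $T$ disjoint bases, bound the other factors by $1$, and apply H\"older's inequality. The values of $\theta$ on a basis run once over $\FF_p^r$.
\end{proof}

\section{Transference: Proof of Proposition \ref{relative}}\label{sec:trans}

In this section implied constants depend only on $d$, $n$ and the marking, unless we say otherwise. Let $A\subseteq\mathcal A^*(P)$ with $\#A\geq\delta P$. Let $w\geq d$ be a parameter, and put $W=d\prod_{\ell\leq w}\ell$. We always take $P$ large in terms of $w$ and $\delta$.

There is $Z=Z(w,\delta)$ such that at most $\delta P/2$ integers up to $P$ have a $w$-smooth divisor greater than $Z$. The others lie in the disjoint progressions $\zeta b\pmod{\zeta W}$, where $\zeta\leq Z$ is $w$-smooth, $1\leq b\leq W$ and $(b,W)=1$. One of these progressions contains at least $\delta P/(2\zeta W)$ elements of $A$. Fix it, and put
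\[
Y=\frac P\zeta,\qquad H=\frac YW,\qquad N=\frac{Y^d}{dW},\qquad\varphi(u)=\frac{(Wu+b)^d-b^d}{dW}.
\]
The polynomial $\varphi$ has integer coefficients, and is congruent to $b^{d-1}u$ modulo every prime $\ell\leq w$. Define
\[
\mathcal U=\{u:Wu+b\in\mathcal M(P)\cap(Y/2,Y]\},\qquad\mathcal B=\{u\in\mathcal U:\zeta(Wu+b)\in A\}.
\]
Then $\delta H/2\leq\#\mathcal B\leq\#\mathcal U\leq H$, and $\varphi$ maps $\mathcal U$ injectively into $[0,N]$.

\subsection{Exponential sums}
Let $\Phi(\alpha)=H^{-1}\sum_{u\in\mathcal U}e(\alpha\varphi(u))$.

\begin{lemma}\label{decay}
Let $\varepsilon>0$, and let $P$ be large in terms of $\varepsilon$, $w$ and $\delta$. If $|\Phi(\alpha)|>\varepsilon$, then there are coprime integers $a$ and $q$, with $q=1$ or $q>w$, such that
\[
|\Phi(\alpha)|\ll q^{-1/d}(1+N|\alpha-a/q|)^{-1}.
\]
\end{lemma}

\begin{proof}
We first locate $\alpha$, by the method of K\'atai \cite{Ka}. Put $\gamma=\alpha/(dW)$ and $\varepsilon_1=\varepsilon/W$. Let $h$ be the indicator function of $\{x\in\mathcal M(P):x\equiv b\pmod W\}$. Then
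\[
\Big|\sum_{Y/2<x\leq Y}h(x)e(\gamma x^d)\Big|>\varepsilon_1Y .
\]
Let $\mathcal L$ be the set of primes $\ell\equiv1\pmod W$ in a finite union of disjoint dyadic intervals $(R,2R]$. We choose these intervals, in terms of $\varepsilon$ and $W$, so that each contains at least $32\varepsilon_1^{-2}$ such primes and so that $L=\sum_{\ell\in\mathcal L}1/\ell\geq8\varepsilon_1^{-2}$. For large $P$ we have $h(\ell y)=h(y)$ for all $\ell\in\mathcal L$. Expanding the square also gives
\[
\sum_{x\leq Y}\big(\#\{\ell\in\mathcal L:\ell\mid x\}-L\big)^2\leq2LY .
\]
Hence, by Cauchy's inequality,
\[
\Big|\sum_{\ell\in\mathcal L}\ \sum_{Y/2<\ell y\leq Y}h(y)e(\gamma\ell^dy^d)\Big|\geq\varepsilon_1LY-\sqrt{2L}\,Y\geq\frac{\varepsilon_1LY}2 .
\]
So some interval $(R,2R]$, containing $k$ primes of $\mathcal L$, contributes at least $\varepsilon_1kY/(4R)$ in modulus. Cauchy's inequality in $y\leq Y/R$ gives
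\[
\sum_{\ell,\ell'\in\mathcal L\cap(R,2R]}\Big|\sum_ye\big(\gamma(\ell^d-\ell'^d)y^d\big)\Big|\geq\frac{\varepsilon_1^2k^2Y}{16R},
\]
where $y$ runs over a subinterval of $[1,Y/R]$ depending on $\ell$ and $\ell'$. The terms with $\ell=\ell'$ contribute at most half of the right side. Thus some inner sum with $\ell\neq\ell'$ has modulus at least $\varepsilon_1^2Y/(32R)$.

We use Weyl's inequality in the form \cite[Lemma 4.4]{GT}. It says that if a polynomial phase of degree $d$ has mean at least $\eta$ in modulus on an interval of length $Y'$, then its leading coefficient $\vartheta$ satisfies $\|q'\vartheta\|\ll_{d,\eta}Y'^{-d}$ for some $1\leq q'\ll_{d,\eta}1$. It follows that $\alpha=a/q+\beta$ with $(a,q)=1$, where $q$ and $N|\beta|$ are bounded in terms of $\varepsilon$ and $W$.

Now write $Wu+b=my$ with $m\in\mathcal D(P)$. For large $P$, each such $m$ is coprime to $qW$, and $Y/m\geq P^{\xi/2}/Z$. Split the sum over $y$ into residue classes modulo $qW$ and apply partial summation. As $P\to\infty$ we obtain
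\[
\Phi(\alpha)=\Big(\sum_{m\in\mathcal D(P)}\frac1m\Big)\Big(\frac1q\sum_{u=1}^qe_q(a\varphi(u))\Big)\int_{1/2}^1e(\beta Nt^d)\,\mathrm dt+o(1).
\]
The error is eventually at most $\varepsilon/2\leq|\Phi(\alpha)|/2$, and the integral is $O((1+N|\beta|)^{-1})$.

If $\ell\leq w$, then $\varphi$ permutes the residues modulo each power of $\ell$. The complete sum would therefore vanish if $\ell\mid q$. So $(q,W)=1$, and in particular $q=1$ or $q>w$. The substitution $x=Wu+b$ now turns the complete sum into a Gauss sum of degree $d$, up to a factor of modulus $1$. This is $O(q^{1-1/d})$ by \cite[Theorem 4.2]{Va}.
\end{proof}

Fix a prime $p$ with $nN<p\leq2nN$. For functions on $\FF_p$ we use normalised averages and convolutions, and we write $\widehat g(r)=\EE_z\,g(z)e_p(rz)$. For $\mathcal E\subseteq\mathcal U$, let $g_{\mathcal E}$ be $p/H$ times the indicator function of $\varphi(\mathcal E)\subseteq\FF_p$. Put $\nu=g_{\mathcal U}$, so that $\widehat\nu(r)=\Phi(r/p)$. Lemma \ref{decay} with $\varepsilon=w^{-1/d}$ gives
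\begin{equation}\label{nu}
\widehat\nu(r)\ll(1+|r|)^{-1}+w^{-1/d}\qquad(|r|<p/2).
\end{equation}

\begin{lemma}\label{restrict}
For every $\mathcal E\subseteq\mathcal U$ we have $\sum_r|\widehat{g_{\mathcal E}}(r)|^{S+3/4}\ll1$.
\end{lemma}

\begin{proof}
For $0<\tau\leq1$, let $\Gamma=\{r:|\widehat{g_{\mathcal E}}(r)|\geq\tau\}$. By dyadic summation, it suffices to show that $\#\Gamma\ll\tau^{-S-1/2}$.

Since $p>SN$, orthogonality and \eqref{moment} give $\sum_r|\widehat{g_{\mathcal E}}(r)|^S\leq C_0$. Here $C_0\geq1$ may depend on $w$ and $\delta$, but not on $P$. This settles the case $\tau\leq C_0^{-2}$.

Suppose that $\tau>C_0^{-2}$. For suitable numbers $c_r$ of modulus $1$, Cauchy's inequality gives
\[
(\tau\#\Gamma)^2\leq\Big(\frac1H\sum_{u\in\mathcal U}\Big|\sum_{r\in\Gamma}c_re_p(r\varphi(u))\Big|\Big)^2\leq\sum_{r,r'\in\Gamma}|\widehat\nu(r-r')| .
\]
Apply Lemma \ref{decay} with $\varepsilon=C_0^{-4}/2$. If $|\widehat\nu(r)|>\tau^2/2$, then $|r-ap/q|\ll\tau^{-2}$ for some $a$ and some $q\ll\tau^{-2d}$. There are $O(\tau^{-4d-2})$ such residues $r$. Hence $(\tau\#\Gamma)^2\ll\tau^{-4d-2}\#\Gamma$, and so $\#\Gamma\ll\tau^{-4d-4}\leq\tau^{-S}$.
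\end{proof}

\subsection{Counting the solutions}
Take $\FF=\FF_p$ in Section \ref{sec:lin}. For functions $g_\sigma$ on $\FF_p$ indexed by the cells, put
\[
\Lambda\big((g_\sigma)\big)=p^{2n-n^2}\sum_{(z_\sigma)\text{ solves }\eqref{system}}\ \prod_\sigma g_\sigma(z_\sigma)=\sum_{\theta\in V^*}\prod_\sigma\widehat{g_\sigma}(\theta(\cc_\sigma)).
\]
We need the removal lemma of Kr\'al', Serra and Vena \cite{KSV} and Shapira \cite{Sh}. For each $\delta_1>0$ it provides $c_2>0$, independent of $p$, with the following property. If $E\subseteq\FF_p$ and $\Lambda(1_E,\ldots,1_E)<c_2$, then all solutions of \eqref{system} in $E$ can be destroyed by removing fewer than $\delta_1p$ elements. Constant arrays are solutions, so
\begin{equation}\label{removal}
\#E\geq\delta_1p\quad\Longrightarrow\quad\Lambda(1_E,\ldots,1_E)\geq c_2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{relative}]
Let $g=g_{\mathcal B}$, and let $\eta$ be the reciprocal of a large integer. Put
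\[
\Gamma=\{r:|\widehat g(r)|\geq\eta\},\qquad D=\{z\in\FF_p:\|rz/p\|\leq\eta\text{ for all }r\in\Gamma\}.
\]
By Lemma \ref{restrict} we have $\#\Gamma\ll\eta^{-S-1}$. By the pigeonhole principle, $\#D\geq\eta^{\#\Gamma}p$. Let $\mu=(p/\#D)1_D$ and $g'=g*\mu$. Then $|\widehat{g'}|\leq|\widehat g|$ and $\widehat g-\widehat{g'}\ll\eta$.

By \eqref{nu} and Parseval's identity,
\[
\EE\,g'^2\leq\EE(\nu*\mu)^2=\sum_r|\widehat\nu(r)|^2|\widehat\mu(r)|^2\ll1+w^{-2/d}\frac p{\#D}\ll1,
\]
provided that $w$ is large in terms of $\eta$. Also $\EE\,g'\geq\delta/2$. By Cauchy's inequality, $g'\geq\delta/4$ on a set of size $\gg\delta^2p$. Hence \eqref{removal} gives $\Lambda(g',\ldots,g')\geq c_3$, where $c_3>0$ depends on $\delta$ but not on $\eta$, $w$ or $P$.

To obtain distinct entries, assign each element of $\mathcal B$ independently to a uniformly random cell. This partitions $\mathcal B$ into sets $\mathcal B_\sigma$. Put $g_\sigma=n^2g_{\mathcal B_\sigma}$. The difference $\widehat{g_\sigma}(r)-\widehat g(r)$ is a sum of at most $H$ independent terms of mean zero and modulus at most $n^2/H$. Since $\log p=o(H)$, Hoeffding's inequality gives a partition with $|\widehat{g_\sigma}(r)-\widehat g(r)|\leq\eta$ for all $\sigma$ and $r$.

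Write $\Lambda((g_\sigma))-\Lambda(g',\ldots,g')$ as a telescoping sum of $n^2$ terms, each containing one factor $\widehat{g_\sigma}-\widehat{g'}$. With $\varsigma=1/(4S+4)$, this factor is $O(\eta^\varsigma|\widehat{g_\sigma}-\widehat{g'}|^{1-\varsigma})$. Note that $(1-\varsigma)(S+1)=S+3/4$, and that $\lfloor n/2\rfloor-1\geq S+1$. We may therefore apply Lemma \ref{holder} with $T=S+1$, using Lemmas \ref{bases} and \ref{restrict}. This gives
\[
\Lambda((g_\sigma))\geq c_3-O(\eta^\varsigma).
\]
Choose $\eta$ to make the right side positive, then choose $w$, and finally $P$.

We obtain $u_\sigma\in\mathcal B_\sigma$ for which the line sums of $(\varphi(u_\sigma))$ are congruent modulo $p$. They lie in $[0,nN]$, so they are equal. The integers $x_\sigma=\zeta(Wu_\sigma+b)$ are distinct elements of $A$, and $x_\sigma^d=\zeta^d(dW\varphi(u_\sigma)+b^d)$. Thus $(x_\sigma^d)$ is a magic square.
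\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec:gen}

In this section implied constants depend only on $n$. Fix a prime $p$ with $nN<p\leq2nN$, and take $\FF=\FF_p$ in Section \ref{sec:lin}. Put $f(t)=\EE_{b\in B}\,e_p(tb)$ and $L=(2nK)^{2n}$. By orthogonality,
\begin{equation}\label{fmoment}
\sum_{t\in\FF_p}|f(t)|^S=\frac{pE_S(B)}{(\#B)^S}\leq2nK .
\end{equation}

A \emph{pattern} $\mathcal P$ is a partition of the cells into classes. A class $C$ has vector $\cc(C)=\sum_{\sigma\in C}\cc_\sigma$. Let $U(\mathcal P)\subseteq V$ be the span of these vectors. Choose $b_C\in B$ independently and uniformly for $C\in\mathcal P$, and put
\[
Z(\mathcal P)=p^{\dim U(\mathcal P)}\,\mathbb P\Big(\sum_{C\in\mathcal P}b_C\cc(C)=0\Big).
\]

\subsection{Cutting classes in two}

\begin{definition}
A pattern $\mathcal P'$ is obtained from $\mathcal P$ by a \emph{move} if it arises by cutting some classes of $\mathcal P$ into two parts each, and the uncut classes contain $S+1$ disjoint families, each of whose vectors span $U(\mathcal P)$. The second condition is vacuous when $U(\mathcal P)=0$.
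\end{definition}

\begin{lemma}\label{move}
Suppose that $\mathcal P'$ is obtained from $\mathcal P$ by a move, and that $Z(\mathcal P)\geq4\varepsilon$ with $0<\varepsilon\leq1$. Then $Z(\mathcal P')\geq4(\varepsilon/L)^{S+5}$.
\end{lemma}

\begin{proof}
Write $U=U(\mathcal P)$ and $U'=U(\mathcal P')\supseteq U$, and let their dimensions be $r$ and $r'$. For $v\in U$ put
\[
G(v)=p^r\,\mathbb P\Big(v+\sum_{C\text{ uncut}}b_C\cc(C)=0\Big)=\sum_{\theta\in U^*}a_\theta e_p(\theta(v)),
\qquad a_\theta=\prod_{C\text{ uncut}}f(\theta(\cc(C))).
\]
Lemma \ref{holder} and \eqref{fmoment} give
\begin{equation}\label{sparse}
\sum_\theta|a_\theta|^{S/(S+1)}\leq L .
\end{equation}
In particular $0\leq G\leq L$. Put $\tau=(\varepsilon/L)^{S+1}$ and $\Theta=\{\theta:|a_\theta|\geq\tau\}$. By \eqref{sparse},
\[
\#\Theta\leq L/\tau\qquad\text{and}\qquad\sum_{\theta\notin\Theta}|a_\theta|\leq\varepsilon .
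\]

Let the cut classes be $C_i=C_i'\sqcup C_i''$ for $1\leq i\leq k$. For $x\in B^k$ put
\[
Y'(x)=\sum_ix_i\cc(C_i'),\qquad Y''(x)=\sum_ix_i\cc(C_i'').
\]
Then $Y'(x)+Y''(x)\in U$, and the mean of $G(Y'(x)+Y''(x))$ is $Z(\mathcal P)$. Hence the set $\Omega$ of $x$ with $G(Y'(x)+Y''(x))\geq2\varepsilon$ has density at least $2\varepsilon/L$ in $B^k$. Partition $\Omega$ into at most $p^{r'-r}$ sets $\Omega_j$, according to the class of $Y'(x)$ in $U'/U$.

For $x,y\in\Omega_j$ we have $Y'(x)+Y''(y)\in U$. Let $M_j$ be the matrix with entries $G(Y'(x)+Y''(y))$ for $x,y\in\Omega_j$. Its trace is at least $2\varepsilon\#\Omega_j$. Extend each $\theta$ linearly to $U'$. Then
\[
M_j=\sum_\theta a_\theta\,\mathbf u_\theta\mathbf w_\theta^{T},\qquad\mathbf u_\theta(x)=e_p(\theta(Y'(x))),\quad\mathbf w_\theta(y)=e_p(\theta(Y''(y))).
\]
Let $\Pi$ be the orthogonal projection onto the span of the $\mathbf u_\theta$ with $\theta\in\Theta$. Then
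\[
|\operatorname{tr}((I-\Pi)M_j)|\leq\sum_{\theta\notin\Theta}|a_\theta|\,\|\mathbf u_\theta\|\,\|\mathbf w_\theta\|\leq\varepsilon\#\Omega_j .
\]
It follows from Cauchy's inequality and the bound $0\leq G\leq L$ that
\[
(\varepsilon\#\Omega_j)^2\leq|\operatorname{tr}(\Pi M_j)|^2\leq\#\Theta\sum_{x,y}M_j(x,y)^2\leq\frac{L^2}\tau\sum_{x,y}M_j(x,y).
\]
Summing over $j$, and using Cauchy's inequality again, we obtain
\[
Z(\mathcal P')\geq\frac{p^{r'-r}}{(\#B)^{2k}}\sum_j\sum_{x,y}M_j(x,y)\geq\frac{\varepsilon^2\tau}{L^2}\Big(\frac{\#\Omega}{(\#B)^k}\Big)^2\geq4\Big(\frac\varepsilon L\Big)^{S+5}.\qedhere
\]
\end{proof}

\subsection{The initial pattern}
Let $m$ be the least power of $2$ with $m\geq4(S+1)$. Then $m\geq16$ and $n\geq66m$.

Relabel both the rows and the columns in the order $1,n,2,n-1,\ldots$, and read the new labels modulo $n$. Every cell $(i,j)$ of the two original diagonals now has $j-i\in\{-1,0,1\}$. Put $q=\lfloor n/m\rfloor$ and $I_t=\{tm+1,\ldots,(t+1)m\}$. The \emph{tiles} are the $m\times m$ sets of cells
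\[
I_t\times I_{t+2},\quad I_t\times I_{t+3}\quad(0\leq t<q),\qquad\text{and}\qquad I_{-1}\times I_3 .
\]
They have the following properties.
\begin{itemize}
\item Their cells are ordinary, since $j-i$ lies between $m$ and $5m$ modulo $n$.
\item They are pairwise disjoint. Indeed, the only one of $I_0,\ldots,I_{q-1}$ meeting $I_{-1}$ is $I_{q-1}$, and $I_{q+1}\cup I_{q+2}\subseteq\{1,\ldots,3m\}$ modulo $n$.
\item Their union is a connected spanning subgraph of $K_{n,n}$.
\item They can be divided into $11$ families, such that no two tiles of a family share a row or a column, and each family meets at most $n/4$ rows and $n/4$ columns. To see this, divide the range of $t$ into five runs of length at most $q/4$. Each run gives two families, and the last tile forms one more.
\end{itemize}

Number the rows and the columns of each tile by $0,\ldots,m-1$. Give its cell $(i,j)$ the colour $i\oplus j$, where $\oplus$ is binary addition without carries.

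\begin{lemma}\label{start}
There are pairwise disjoint sets of cells $C_0,\ldots,C_{m-1}$ with the following properties. The set $C_t$ contains all tile cells of colour $t$, has exactly $11$ cells on every line, and has no cell lying on both diagonals.
\end{lemma}

\begin{proof}
For each family and each colour, the corresponding cells form a matching in $K_{n,n}$ of size at most $n/4$. We extend these $11m$ matchings in turn to disjoint perfect matchings, each with exactly one cell on each diagonal.

On each diagonal, at most $n/2$ cells share a row or a column with the current matching, and fewer than $11m$ have been used already. So we can add one unused non-central cell from each diagonal and still have a matching.

There remain $n'\geq3n/4-2\geq49m$ uncovered rows, and as many columns. In any row or column, at most $22m+2\leq n'/2$ cells lie in a tile, on a diagonal or in an earlier matching. By Hall's theorem, the other cells contain a matching of the uncovered rows to the uncovered columns.

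Finally, let $C_t$ be the union of the $11$ perfect matchings of colour $t$.
\end{proof}

Let $\mathcal P_0$ consist of $C_0,\ldots,C_{m-1}$ and the set of all remaining cells. Each class has equally many cells on all lines. Thus $U(\mathcal P_0)=0$ and $Z(\mathcal P_0)=1$.

\begin{lemma}\label{chain}
A sequence of moves leads from $\mathcal P_0$ to the partition into single cells.
\end{lemma}

\begin{proof}
\emph{Step 1.} Treat the tiles one at a time. For a tile $Q$, cut $C_t\cap Q$ away from what remains of $C_t$, for all $t$ at once. The $m$ classes $C_t\cap Q$ have a common vector $v_Q$. At every stage, the span of the pattern is spanned by the $v_Q$ of the tiles already treated. The classes inside those tiles are uncut and $m\geq S+1$, so each of these operations is a move. After this step, the vector of every class outside the tiles lies in the span of the $v_Q$.

\emph{Step 2.} We refine all the tiles simultaneously. Suppose that each tile is divided into blocks of side $u$, where $u$ is a power of $2$ with $2\leq u\leq m$. Suppose also that its classes are the sets of cells with a given block and a given colour. This holds after Step 1 with $u=m$.

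A block contains $u$ classes. They all have the vector $\sum_i\rho_i+\sum_j\gamma_j$, summed over the rows and columns of the block. Half of them, which we call \emph{even}, lie in the upper left and lower right quarters of the block. The other half, called \emph{odd}, lie in the other two quarters.

Regard a class as an edge joining its block row to its block column. The odd classes of a tile then form the multigraph $\mathcal H$ obtained from $K_{m/u,m/u}$ by taking each edge $u/2$ times. This is $m/2$-edge-connected. By (T1) it has $m/4\geq S+1$ disjoint spanning trees. By (T2), one such tree from each tile spans the span of the pattern. Hence cutting each even class into its two quarters is a move.

The halves of the even classes of a tile form two disjoint copies of $\mathcal H$, one for the upper left quarters and one for the lower right. A spanning tree from each copy spans the vectors of all these halves. The vector of an odd class is the sum of two of them. Hence cutting each odd class into its two quarters is also a move.

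We have now reached the same situation with $u/2$ in place of $u$. Continuing in this way, we make every tile cell a class of its own.

\emph{Step 3.} Each tile is a copy of $K_{m,m}$, and so has $S+1$ disjoint spanning trees. Taking one tree from each tile, we obtain $S+1$ disjoint connected spanning subgraphs of $K_{n,n}$ consisting of ordinary cells. Each spans the span of the pattern. So we may, in one move, cut a cell of the main diagonal away from what remains of each $C_t$.

Add a different one of these $m$ cells to each of the $S+1$ subgraphs. By Lemma \ref{span}, we obtain $S+1$ disjoint families of one-cell classes, each spanning $V$. Every further cut is therefore a move.
\end{proof}

\subsection{Completion of the proof}
Let $\mathcal P_1$ be the partition into single cells, so that $U(\mathcal P_1)=V$. The sequence in Lemma \ref{chain} has fewer than $n^2$ moves. Since $L=K^{O(1)}$, Lemma \ref{move} gives
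\[
p^{2n}\,\mathbb P\big((b_\sigma)\text{ solves }\eqref{system}\big)=Z(\mathcal P_1)\geq K^{-O(1)},
\]
where the $b_\sigma\in B$ are independent and uniform.

Let $\sigma\neq\sigma'$ be two cells. By Lemma \ref{bases}, the other cells contain $S$ disjoint sets spanning $V$. Lemma \ref{holder} and \eqref{fmoment} then show that \eqref{system} holds with probability at most $Lp^{-2n}$, whatever the values of $b_\sigma$ and $b_{\sigma'}$. Also $b_\sigma=b_{\sigma'}$ with probability $1/\#B$.

Hence arrays with a repeated entry contribute at most $n^4L/\#B$ to $Z(\mathcal P_1)$. This is less than $Z(\mathcal P_1)$ if $\#B\geq K^{C(n)}$ and $C(n)$ is large enough. So there is a solution of \eqref{system} with distinct entries in $B$. Its line sums lie in $[1,nN]$ and are congruent modulo $p$. They are therefore equal, and Theorem \ref{main3} follows. \qed

\begin{remark}\label{sharp}
Let $6\leq n<S$. Form $B$ by including each integer in $[1,N]$ independently with probability $N^{2/S-1}$. Then $\#B\sim N^{2/S}$ with probability tending to $1$, and the expected value of $E_S(B)$ is $O_S(N)$. So with probability at least $1/2$, the hypotheses on $B$ in Theorem \ref{main3} hold with $K=O_S(1)$, once $N$ is large. On the other hand, there are at most $N^{n^2-2n}$ magic squares with entries in $[1,N]$. The expected number lying in $B$ is at most $N^{2n^2/S-2n}$, which tends to $0$. Thus the order $n$ in Theorem \ref{main3} must grow at least linearly with $S$.
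\end{remark}

\end{document}
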